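# Sharp Heterogeneity Threshold for Global Convergence of Policy Gradient Methods for Domain-randomized LQRs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domain randomization trains one feedback gain on a distribution of plants. For the linear quadratic regulator (LQR), policy gradient is known to find the best common gain when the diameter $\varepsilon$ of the plant family is of order $J^{-11/2}$, where $J$ is the optimal cost. It has remained open whether this restriction is fundamental. We determine the correct threshold up to a universal constant. The averaged cost is gradient dominated on its $\alpha$-sublevel set whenever $\varepsilon\alpha\le 1/60$, and it can have a spurious local minimum there when $\varepsilon\alpha=600$. In particular, policy gradient from a single-plant warm start converges linearly to the global optimum if $\varepsilon\le1/(75J)$. With a curriculum, $J$ can be replaced by a dimension-free quantity at the price of a logarithmic factor. Under either condition, we prove strong duality between worst-case or risk-averse design and domain randomization.

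**Index Terms.** Domain randomization, linear quadratic regulator, policy optimization, gradient dominance, strong duality.

## I. Introduction

A controller trained in one simulator may fail on the physical system. Domain randomization (DR) addresses this by minimizing the average cost over a distribution of simulators, usually by a policy gradient (PG) method. It is a standard tool in robot learning [1], [2], but its non-convex objective is poorly understood.

For a single linear plant, the LQR cost is coercive and gradient dominated, so PG converges globally [3], [4]. Gradient dominance is not preserved by averaging. Accordingly, the federated and multitask analyses in [5], [6] leave an error that depends on the heterogeneity of the plants. Fujinami et al. [7] first proved convergence to the exact optimum of the domain-randomized LQR (DR-LQR). They require

$$\varepsilon\le \frac{1}{5\cdot10^{5}\max\{1,b\}\,J^{11/2}},$$

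where $\varepsilon$ is the diameter of the family, $b$ bounds the input matrices, and $J$ is the largest single-plant optimal cost. Nguyen-Le and Matni [8] obtain a linear rate and treat stochastic gradients under a bound of order $J^{-6}$. Policies with finite memory are studied in [9], and policy iteration in [10]. The recent work [11] proves gradient dominance under a bound built from a nominal plant and an initial gain; we do not compare with its constants. In the other direction, [12] reports a numerical example of two plants whose average cost has a spurious local minimum.

Both [7] and [9] ask whether their heterogeneity conditions can be relaxed or are fundamental, and [8] names their relaxation as its main future direction. We answer this question for static gains.

- PG converges linearly on every sublevel set with $\varepsilon\alpha\le1/60$ (Theorem 2). The exponent $11/2$ becomes $1$, and the dependence on $b$ disappears.
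- This is optimal up to the constant, since the conclusion fails at $\varepsilon\alpha=600$ (Theorem 5).
- The cost $J$ is at least the state dimension. A curriculum removes this implicit dependence from the threshold (Theorem 3).
- In the same regimes, worst-case and risk-averse designs have no duality gap (Theorem 4). We also prove convergence of PG for the entropic risk, another question raised in [7] (Corollary 2).

Three difficulties arise. (a) At the scale $\varepsilon\sim1/J$, the costs of different plants can differ by a constant fraction of $J$, so the perturbation estimates cannot lose any power of $J$. (b) Each plant has its own convex parameterization, and these do not agree. (c) A global certificate must cover competing gains with arbitrarily poor stability margins. We handle (a) and (b) by a dimension-free bound on the discrepancy between two parameterizations of the LQR. We handle (c) by comparing two independently drawn plants, which makes the uncontrolled terms cancel.

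Several ingredients come from earlier work. The cost difference formula is from [3]. The relation between closed-loop responses of nearby plants is standard in system level synthesis [13]. Descent directions induced by the covariance parameterization are used in [14], [15], and small and large gradients are treated separately in [7]. Our duality proof adapts the argument of Zhao, You and Başar [16], in which uniqueness of the Lagrangian minimizer gives continuity in the multiplier and hence a zero gap.

Section II states the problem, and Section III studies its landscape. Section IV analyzes two PG methods. Section V treats risk-aware design, and Section VI proves sharpness. The longer proofs are in three appendices.

## II. Problem Formulation

Let $\Theta$ be a compact set of plants $\theta=(A_\theta,B_\theta)$ with dynamics

$$x_{t+1}=A_\theta x_t+B_\theta u_t+w_t,\qquad x_t\in\mathbb R^n,\quad u_t\in\mathbb R^m,$$

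where $\{w_t\}$ is i.i.d. with zero mean and identity covariance. Under $u_t=-Kx_t$, the cost of plant $\theta$ is

$$J_\theta(K)=\lim_{T\to\infty}\frac1T\,\mathbb E\sum_{t=0}^{T-1}\big(x_t^\top Qx_t+u_t^\top u_t\big),\qquad Q\succeq I.$$

It equals $+\infty$ unless $A_\theta-B_\theta K$ is Schur stable. This is the normalization of [7]. Arbitrary positive definite weights and noise covariance reduce to it by changing coordinates and scaling the cost.

Given a probability measure $\mu$ on $\Theta$, the DR-LQR problem is

$$\operatorname*{minimize}_{K\in\mathbb R^{m\times n}}\quad J_\mu(K):=\mathbb E_{\theta\sim\mu}J_\theta(K).\tag{1}$$

Finitely supported measures give the sample-average and federated problems. We write $J_\mu^*$ for the infimum in (1), $\mathcal S_\alpha=\{K:J_\mu(K)\le\alpha\}$, and $b=\max_\theta\|B_\theta\|$.

Throughout, $\varepsilon>0$ is a number such that

$$\|\Delta_{\theta\sigma}\|\le\varepsilon\quad\text{for all }\theta,\sigma\in\Theta,\qquad \Delta_{\theta\sigma}:=\big[(A_\theta-A_\sigma)Q^{-1/2},\ B_\theta-B_\sigma\big].$$

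Since $Q\succeq I$, any bound on the diameter used in [7], [8] qualifies. The set $\mathcal K$ of gains that stabilize every plant in $\Theta$ is open, and $J_\mu$ is smooth on it.

*Notation.* The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The symbol $\int$ denotes the average over the unit circle $|z|=1$. For matrix functions on the circle, let

$$\langle U,V\rangle=\operatorname{Re}\int\operatorname{tr}(U^*V),\quad \|U\|_2^2=\langle U,U\rangle,\quad \|U\|_\infty=\max_z\|U(z)\|,\quad \|U\|_\diamond^2=\int\|U\|^2 .$$

## III. Optimization Landscape of the Domain-randomized LQR

In this section, we show that a stationary gain with a sufficient robustness margin is the unique global minimizer of (1).

### A. Closed-loop Responses and Coercivity

Fix a plant $(A,B)$ and a stabilizing gain $K$. Define

$$F=A-BK,\quad G=\begin{bmatrix}Q^{1/2}\\-K\end{bmatrix},\quad H=(zI-F)^{-1},\quad \Phi=GH,\quad N=\begin{bmatrix}0\\I\end{bmatrix}+\Phi B .$$

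The matrices $P=\int\Phi^*\Phi$ and $\Sigma=\int HH^*$ solve $P=G^\top G+F^\top PF$ and $\Sigma=I+F\Sigma F^\top$. Let

$$R=I+B^\top PB,\qquad E=K-B^\top PF,$$

$$\kappa=\|\Phi\|_\diamond^2,\qquad \nu=\|NR^{-1/2}\|_\infty,\qquad e=\|R^{-1/2}E\| .$$

A subscript indicates the plant when needed. We have $J=\operatorname{tr}P=\|\Phi\|_2^2$ and $\nabla J=2E\Sigma$ [3]. Since $|Gx|\ge|x|$, it also holds that

$$1\le\|P\|\le\kappa\le J\le n\kappa,\qquad \operatorname{tr}\Sigma\le J .$$

**Lemma 1 (Resolvent bounds).** Let $O=\int H^*H$. Then:

1. $\|\Phi\|_\infty\le2\|P\|$;
2. $\|\Sigma^{-1}H\|_\infty\le2$;
3. $\|\Sigma^{-1/2}HO^{-1/2}\|_\infty\le2$;
4. $\nu^2\le1+2e\nu$.

The proof is in Appendix A. We measure heterogeneity relative to a gain $K\in\mathcal K$ by

$$\eta(K)=\varepsilon\max_{\theta\in\Theta}\kappa_\theta(K),\qquad\text{and set}\quad \mathcal K_0=\{K\in\mathcal K:\eta(K)\le1/50\}.$$

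**Lemma 2 (Coercivity and small gain).**

1. Each $J_\theta$ has compact sublevel sets, and $\mathcal K_0$ is compact.
2. If $K$ stabilizes some $\sigma\in\Theta$ and $2\varepsilon\kappa_\sigma<1$, then $K\in\mathcal K$. Moreover, $J_\theta/J_\sigma$ and $\kappa_\theta/\kappa_\sigma$ are at most $(1-2\varepsilon\kappa_\sigma)^{-2}$ for every $\theta$.
3. If $K\in\mathcal K_0$, then $J_\theta(K)\le1.1J_\sigma(K)$ for all $\theta,\sigma\in\Theta$.

*Proof.* 1) A sequence with bounded $J_\theta$ has bounded $(K,P)$, because $P\succeq K^\top K$. Every limit satisfies $P=G^\top G+F^\top PF$ with $P\succeq0$ and $G^\top G\succeq I$, so it is stabilizing. Hence the sublevel sets are compact. Since $J_\theta\le n\kappa_\theta$, the set $\mathcal K_0$ is an intersection of compact sets.

2) Write $\Delta=\Delta_{\theta\sigma}$, so that $F_\theta=F_\sigma+\Delta G$. Lemma 1 gives $\|\Delta\Phi_\sigma\|_\infty\le2\varepsilon\kappa_\sigma<1$. Thus

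$$\det(zI-F_\sigma-t\Delta G)=\det(zI-F_\sigma)\det(I-t\Delta\Phi_\sigma)\ne0$$

for $|z|=1$ and $t\in[0,1]$. No eigenvalue crosses the circle, so $F_\theta$ is stable. The resolvent identity gives

$$\Phi_\theta-\Phi_\sigma=\Phi_\theta\Delta\Phi_\sigma=\Phi_\sigma\Delta\Phi_\theta .\tag{2}$$

The bounds follow from $\Phi_\theta=\Phi_\sigma(I-\Delta\Phi_\sigma)^{-1}$.

3) By (2), $\Phi_\theta=\Phi_\sigma(I+\Delta\Phi_\theta)$, and $(1+2\eta)^2\le1.1$. ∎

### B. Comparison of Two Parameterizations

Let $\tilde K=K+D$ be a second stabilizing gain for the same plant, and mark its quantities with a tilde. The resolvent identity gives

$$\tilde H-H=-HBD\tilde H,\qquad \delta:=\tilde\Phi-\Phi=-ND\tilde H .\tag{3}$$

In particular, the derivative of $\Phi$ in a direction $X$ is $-NXH$. Define

$$X=D\tilde\Sigma\Sigma^{-1},\qquad d^2=\operatorname{tr}(D^\top RD\tilde\Sigma).$$

Multiplying the identity $\tilde G^\top\tilde G+\tilde F^\top P\tilde F-P=D^\top E+E^\top D+D^\top RD$ by $\tilde\Sigma$ and taking traces gives the cost difference formula of [3]:

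$$J(\tilde K)-J(K)=\langle\nabla J(K),X\rangle+d^2 .\tag{4}$$

The direction $X$ is tangent to the straight line from $K$ to $\tilde K$ in the coordinates $(\Sigma,K\Sigma)$, while $\delta$ is the straight displacement in the coordinate $\Phi$. The next lemma bounds their discrepancy at every frequency. It does not require $\tilde K$ to be close to $K$.

**Lemma 3 (Curvature bound).** For any two stabilizing gains, $\|\delta\|_2\le\nu d$ and

$$\max_{|z|=1}\|\delta+NXH\|_*\le4\nu^2d^2 .$$

The proof is in Appendix A.

### C. Global Optimality and Local Gradient Dominance

Fix $K\in\mathcal K_0$, and write $\eta=\eta(K)$ and $\beta=(3+2\eta)\eta\le0.0608$. For $\theta,\sigma\in\Theta$ and $\Delta=\Delta_{\theta\sigma}$, define

$$T=I+\Phi_\theta\Delta,\qquad S=I+\Delta\Phi_\theta,\qquad \Psi=T^*\Phi_\theta S^*-\Phi_\sigma .$$

By (2), $\Phi_\theta=T\Phi_\sigma=\Phi_\sigma S$. If $\tilde K$ stabilizes both plants, then $T\delta_\sigma\tilde S=T\tilde\Phi_\theta-\Phi_\theta\tilde S=\delta_\theta$. Since $\tilde S=S+\Delta\delta_\theta$, this reads

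$$\delta_\theta=T\delta_\sigma S+T\delta_\sigma\Delta\delta_\theta .\tag{5}$$

Keeping the first-order terms as $\tilde K\to K$ yields

$$\nabla J_\theta-\nabla J_\sigma=-2\int N_\sigma^*\Psi H_\sigma^* .\tag{6}$$

Finally, (2) and $\varepsilon\|\Phi_\theta\|_\infty\le2\eta$ give the pointwise bound

$$\|\Psi\|\le(2+2\eta)\varepsilon\|\Phi_\theta\|^2+\varepsilon\|\Phi_\theta\|\|\Phi_\sigma\|.$$

Therefore

$$\int\|\Psi\|\le\beta .\tag{7}$$

The factor $\nu$ in Lemma 3 can be large. We first show that it is bounded wherever the averaged gradient is small.

**Lemma 4.** Let $K\in\mathcal K_0$ and $g:=\|\nabla J_\mu(K)\|_F\le1/10$. Then every $\sigma\in\Theta$ satisfies

$$e_\sigma\le g/2+2\beta\nu_\sigma,\qquad \nu_\sigma^2\le3/2 .$$

*Proof.* Averaging (6) over $\theta\sim\mu$ gives

$$E_\sigma=\tfrac12\nabla J_\mu\,\Sigma_\sigma^{-1}+\mathbb E_\theta\int N_\sigma^*\Psi H_\sigma^*\Sigma_\sigma^{-1}.$$

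The first claim follows from $R_\sigma\succeq I$, $\Sigma_\sigma\succeq I$, Lemma 1(2) and (7). Lemma 1(4) then gives $0.7568\,\nu_\sigma^2-0.1\,\nu_\sigma\le1$. The left side exceeds $1.01$ when $\nu_\sigma^2>3/2$. ∎

**Lemma 5.** Under the assumptions of Lemma 4, let $\tilde K$ be any gain with $J_\mu(\tilde K)<\infty$, and let $\bar d^{\,2}=\mathbb E_{\sigma\sim\mu}d_\sigma^2$. Then $\bar d\ge\|\tilde K-K\|_F$ and

$$J_\mu(\tilde K)-J_\mu(K)\ge\tfrac17\bar d^{\,2}-g\,J_\mu(\tilde K)^{1/2}\,\bar d .\tag{8}$$

*Proof.* Draw $\theta$ and $\sigma$ independently from $\mu$. Almost surely, $\tilde K$ stabilizes both. We have

$$\|D\|_F^2\le d_\sigma^2\le\|R_\sigma\|\|D\|^2J_\sigma(\tilde K).$$

This proves the first claim and makes all terms below integrable. By (5),

$$J_\theta(\tilde K)-J_\theta(K)=\|\delta_\theta\|_2^2+2\langle\Phi_\sigma+\Psi,\delta_\sigma\rangle+2\langle T^*\Phi_\theta,\delta_\sigma\Delta\delta_\theta\rangle .$$

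Put $\xi_\sigma=\delta_\sigma+N_\sigma X_\sigma H_\sigma$. Equations (4) and (6) give, respectively,

$$2\langle\Phi_\sigma,\delta_\sigma\rangle=\langle\nabla J_\sigma,X_\sigma\rangle+d_\sigma^2-\|\delta_\sigma\|_2^2,$$

$$2\langle\Psi,\delta_\sigma\rangle=\langle\nabla J_\theta-\nabla J_\sigma,X_\sigma\rangle+2\langle\Psi,\xi_\sigma\rangle .$$

Consequently,

$$\begin{aligned}J_\theta(\tilde K)-J_\theta(K)={}&\langle\nabla J_\theta,X_\sigma\rangle+d_\sigma^2+\big(\|\delta_\theta\|_2^2-\|\delta_\sigma\|_2^2\big)\\&+2\langle\Psi,\xi_\sigma\rangle+2\langle T^*\Phi_\theta,\delta_\sigma\Delta\delta_\theta\rangle .\end{aligned}$$

We now take expectations term by term.

- The term in parentheses has mean zero, because $\theta$ and $\sigma$ have the same law.
- By (7) and Lemmas 3 and 4, $2|\langle\Psi,\xi_\sigma\rangle|\le12\beta d_\sigma^2$.
- The last term is at most $4\eta(1+2\eta)\|\delta_\sigma\|_2\|\delta_\theta\|_2$ in modulus. By Lemmas 3 and 4, the mean of this bound is at most $6\eta(1+2\eta)\bar d^{\,2}$.
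- By independence, the first term has mean $\langle\nabla J_\mu,\mathbb EX_\sigma\rangle$. Since $\|X_\sigma\|_F\le d_\sigma J_\sigma(\tilde K)^{1/2}$, this is at least $-gJ_\mu(\tilde K)^{1/2}\bar d$.

It remains to note that $1-12\beta-6\eta(1+2\eta)\ge0.1456>1/7$. ∎

**Theorem 1 (Global optimality and local gradient dominance).** For every $\mu$ and every $K\in\mathcal K_0$,

$$J_\mu(K)-J_\mu^*\le100\,J_\mu(K)\,\|\nabla J_\mu(K)\|_F^2 .\tag{9}$$

If in addition $\nabla J_\mu(K)=0$, then

$$J_\mu(\tilde K)\ge J_\mu(K)+\tfrac17\|\tilde K-K\|_F^2\qquad\text{for all }\tilde K\in\mathbb R^{m\times n}.\tag{10}$$

*Proof.* Inequality (9) is trivial if $g>1/10$. Otherwise, minimizing the right side of (8) over $\bar d$ gives $J_\mu(K)-J_\mu(\tilde K)\le\frac74J_\mu(K)g^2$ whenever $J_\mu(\tilde K)\le J_\mu(K)$. Setting $g=0$ in (8) gives (10). ∎

## IV. Policy Gradient Methods

### A. Policy Gradient on a Sublevel Set

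Consider the update

$$K'=K-s\nabla J_\mu(K).\tag{11}$$

**Theorem 2 (Linear convergence).** Suppose that $\mathcal S_\alpha\ne\emptyset$ and $\varepsilon\alpha\le1/60$. Then $\mathcal S_\alpha\subseteq\mathcal K_0$, and $J_\mu$ has exactly one stationary point in $\mathcal S_\alpha$. This point is its unique global minimizer $K_\mu$.

Let $L=32(1+b)^2\alpha^3$ and $0<s\le1/L$. For every $K\in\mathcal S_\alpha$, the update (11) satisfies $K'\in\mathcal S_\alpha$ and

$$J_\mu(K')-J_\mu^*\le\Big(1-\frac{s}{200\alpha}\Big)\big(J_\mu(K)-J_\mu^*\big).$$

The same conclusions hold for any level with $\emptyset\ne\mathcal S_\alpha\subseteq\mathcal K_0$.

The proof is in Appendix B.

An initial gain can be obtained from a single plant. From now on, fix a stabilizable $\sigma\in\Theta$ with optimal LQR gain $K^\circ$, and write $J^\circ=J_\sigma(K^\circ)$ and $\kappa^\circ=\kappa_\sigma(K^\circ)$.

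**Corollary 1.** Suppose that

$$\varepsilon J^\circ\le1/75 .\tag{12}$$

Then, for every $\mu$, Theorem 2 applies with $\alpha=1.25J^\circ$, and $\mathcal S_\alpha$ contains every $K$ with $J_\sigma(K)\le1.1J^\circ$.

*Proof.* For such $K$, Lemma 2 gives $J_\theta(K)\le1.1J^\circ(1-2.2/75)^{-2}\le1.25J^\circ$ for all $\theta$. ∎

### B. A Curriculum with a Dimension-free Threshold

Condition (12) deteriorates with the dimension, since $J^\circ\ge n$. The quantity $\kappa^\circ\le J^\circ$ need not do so. For example, taking decoupled copies of one plant multiplies $J^\circ$ by the number of copies and leaves $\kappa^\circ$ unchanged.

To exploit this, we increase the randomization gradually, as is done in practice [2]. Set

$$a=3n\kappa^\circ,\qquad r=\frac1{15\kappa^\circ(1+b)},\qquad M=\Big\lceil\frac{28a}{r^2}\Big\rceil,\qquad s=\frac1{32(1+b)^2a^3}.$$

Let $\mu_j$ be the mixture that draws from $\mu$ with probability $j/M$ and returns $\sigma$ otherwise.

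**Algorithm 1 (Curriculum policy gradient).**

1. Start from a gain with $J_\sigma(K)\le J^\circ+r^2/14$.
2. For $j=1,\dots,M$, take $\lceil200a/s\rceil$ steps of (11) on $J_{\mu_j}$.
3. Continue with (11) on $J_\mu$.

**Theorem 3.** Suppose that

$$\varepsilon\,\kappa^\circ(5+2\ln\kappa^\circ)\le1/60 .\tag{13}$$

Then, for every $\mu$, problem (1) has a unique global minimizer $K_\mu$, and $K_\mu\in\mathcal K_0$. All iterates of Algorithm 1 stabilize every plant in $\Theta$. After $k$ iterations of Step 3,

$$J_\mu(K)-J_\mu^*\le\Big(1-\frac{s}{200a}\Big)^k .$$

The proof is in Appendix C. The total number of iterations is polynomial in $n$, $\kappa^\circ$, $b$ and the logarithm of the inverse accuracy.

## V. Risk-aware Domain Randomization

### A. Strong Duality

Let $\pi$ be a convex, weakly lower semicontinuous function from the probability measures on $\Theta$ to $[0,\infty]$, not identically $\infty$. Define

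$$\varrho(K)=\sup_{\lambda:\,\pi(\lambda)<\infty}\{J_\lambda(K)-\pi(\lambda)\},\qquad \mathcal D(\lambda)=J_\lambda^*-\pi(\lambda).$$

The choice $\pi=0$ gives the worst-case cost $\sup_\theta J_\theta(K)$. A bound on the density $d\lambda/d\mu$ gives the conditional value-at-risk, and a relative entropy penalty gives the entropic risk.

**Theorem 4 (Strong duality).** Under (12) or (13),

$$\min_K\varrho(K)=\max_\lambda\mathcal D(\lambda).$$

For any maximizer $\lambda^*$, the DR-optimal gain $K_{\lambda^*}$ is the unique minimizer of $\varrho$.

*Proof.* By Corollary 1 or Theorem 3, every $J_\lambda$ has a unique minimizer $K_\lambda$, which lies in the compact set $\mathcal K_0$. If $\lambda_k\to\lambda$ weakly, then $J_{\lambda_k}\to J_\lambda$ uniformly on $\mathcal K_0$. Uniqueness then forces $K_{\lambda_k}\to K_\lambda$. Hence $\mathcal D$ is upper semicontinuous on a weakly compact set, and it has a maximizer $\lambda^*$.

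Take any $\lambda$ with $\pi(\lambda)<\infty$, and let $\lambda_t=(1-t)\lambda^*+t\lambda$ for $t\in(0,1)$. Convexity of $\pi$ gives

$$\mathcal D(\lambda^*)\ge\mathcal D(\lambda_t)\ge(1-t)\mathcal D(\lambda^*)+t\big(J_\lambda(K_{\lambda_t})-\pi(\lambda)\big).$$

Thus $J_\lambda(K_{\lambda_t})-\pi(\lambda)\le\mathcal D(\lambda^*)$. Letting $t\to0$ and taking the supremum over $\lambda$ yields $\varrho(K_{\lambda^*})\le\mathcal D(\lambda^*)$.

Conversely, (10) gives, for every $K$,

$$\varrho(K)\ge J_{\lambda^*}(K)-\pi(\lambda^*)\ge\mathcal D(\lambda^*)+\tfrac17\|K-K_{\lambda^*}\|_F^2 .\qquad∎$$

In particular, the optimal robust static gain is exactly the DR gain for a least favorable distribution.

### B. Policy Gradient for the Entropic Risk

For $\tau>0$, let $\varrho_\tau(K)=\tau^{-1}\ln\mathbb E_{\theta\sim\mu}\exp(\tau J_\theta(K))$.

**Corollary 2.** Suppose that $\varrho_\tau(K)\le\alpha$ and $\varepsilon\alpha\le1/60$. Let $L$ be as in Theorem 2, and let $0<s\le1/(L(1+\tau\alpha))$. Then $K'=K-s\nabla\varrho_\tau(K)$ satisfies

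$$\varrho_\tau(K')-\inf\varrho_\tau\le\Big(1-\frac s{220\alpha}\Big)\big(\varrho_\tau(K)-\inf\varrho_\tau\big).$$

The proof is in Appendix B.

## VI. Sharpness of the Threshold

Consider first the scalar plants $A=1$, $B=\pm h$, with $Q=1$ and $\varepsilon=2h$. No gain stabilizes both. Here

$$J^\circ=\kappa^\circ=\tfrac12\big(1+\sqrt{1+4/h^2}\big),$$

so $\varepsilon J^\circ\to2$ as $h\to0$. Hence (12) is optimal up to a constant, and (13) up to a constant and the logarithm.

The landscape also fails at this scale when a common stabilizing gain does exist.

**Theorem 5 (Spurious local minima).** For every sufficiently large $\alpha$, there are two plants with $n=m=2$ and $\varepsilon=600/\alpha$ whose average cost has a local minimizer in $\mathcal S_\alpha$ that is not globally optimal.

*Proof.* Let $h=75/\alpha$, $A_1=A_2=Q=I$, and $B_i=hC_i$, where

$$C_1=I,\qquad C_2=\begin{bmatrix}-1&2\\-2&-6\end{bmatrix}.$$

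Let $\mu$ be uniform. Since $\|C_1-C_2\|_F^2=61$, we may take $\varepsilon=8h=600/\alpha$.

*Comparison with continuous time.* For $K=(k_{ij})$, put $t_i=\operatorname{tr}(C_iK)$ and $q_i=\det(C_iK)$. Then $q_2=10q_1$ and

$$t_1=k_{11}+k_{22},\qquad t_2=-k_{11}-6k_{22}-2(k_{12}-k_{21}).$$

If $I-hC_iK$ is Schur stable, then $-C_iK$ is Hurwitz, that is, $t_i>0$ and $q_i>0$. In the Hurwitz case, the equation $C_iKW_i+W_i(C_iK)^\top=I$ has the unique solution

$$W_i=\frac{q_iI+\operatorname{adj}(C_iK)\operatorname{adj}(C_iK)^\top}{2t_iq_i}.$$

Therefore

$$c_i(K):=\operatorname{tr}\big((I+K^\top K)W_i\big)=\frac{q_i(2+\|K\|_F^2)+\|C_iK\|_F^2+(\det K)^2\|C_i\|_F^2}{2t_iq_i}.\tag{14}$$

The matrix $h\Sigma_i$ solves the same equation with right side $I+hC_iK(h\Sigma_i)(C_iK)^\top\succeq I$. Hence $hJ_i(K)\ge c_i(K)$. Moreover, $hJ_i(K)\to c_i(K)$ as $h\to0$ for each fixed $K$ with $t_i,q_i>0$.

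*Separation.* No $K\in\mathcal K$ has $k_{12}=k_{21}$. Indeed, such a matrix would be positive definite, which gives $t_2<0$.

*Lower bound on one side.* Let $K\in\mathcal K$ with $k_{12}>k_{21}$. From

$$0<t_1+t_2=-5k_{22}-2(k_{12}-k_{21})$$

we obtain $k_{22}<0$. Then $k_{11}>|k_{22}|$ and $k_{12}k_{21}<k_{11}k_{22}<-k_{22}^2$. It follows that $k_{12}-k_{21}>2|k_{22}|$ and $\|K\|_F>2|k_{22}|$. Thus $t_1+t_2<|k_{22}|<\|K\|_F/2$. By (14),

$$hJ_\mu(K)\ge\frac{2+\|K\|_F^2}{4}\Big(\frac1{t_1}+\frac1{t_2}\Big)\ge\frac{2+\|K\|_F^2}{t_1+t_2}>4\sqrt2 .$$

*Two test gains.* Let

$$K_-=\begin{bmatrix}1/3&-1\\1&1/3\end{bmatrix},\qquad K_+=\begin{bmatrix}3&3\\-3&-8/3\end{bmatrix}.$$

Their values are as follows.

| Gain | $\det K$ | $t_1$ | $t_2$ | $c_1$ | $c_2$ |
|---|---|---|---|---|---|
| $K_-$ | $10/9$ | $2/3$ | $5/3$ | $19/3$ | $247/60$ |
| $K_+$ | $1$ | $1/3$ | $1$ | $325/3$ | $1441/36$ |

So $hJ_\mu(K_-)<5.3<4\sqrt2$ and $hJ_\mu(K_+)<75$ for small $h$.

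The set $\{K\in\mathcal S_\alpha:k_{12}\ge k_{21}\}$ is compact and contains $K_+$. A minimizer of $J_\mu$ over this set has $k_{12}>k_{21}$, so it is a local minimizer of $J_\mu$. Its cost exceeds $J_\mu(K_-)$. ∎

## VII. Concluding Remarks

The heterogeneity that PG is guaranteed to tolerate in the DR-LQR is, up to a universal constant, the inverse of the cost level. Below this threshold, the optimal common gain is unique and PG converges linearly. At the same scale, robust design is dual to domain randomization.

Our results concern static gains and exact gradients. We have not optimized the constants, and we do not know whether the logarithm in (13) is necessary.

## Appendix A: Proofs of Lemmas 1 and 3

We use two identities on the unit circle:

$$\Phi^*\Phi=P+PFH+H^*F^\top P,\qquad HH^*=\Sigma+HF\Sigma+\Sigma F^\top H^* .\tag{15}$$

After multiplication by $zI-F$ on one side and its adjoint on the other, they reduce to the Lyapunov equations for $P$ and $\Sigma$. The first identity and the definition of $N$ give

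$$N^*\Phi=-EH+B^\top P+B^\top H^*F^\top P,\qquad N^*N=R-EHB-(EHB)^* .\tag{16}$$

### A. Proof of Lemma 1

1) Let $x=Hw$, so that $Fx=zx-w$. The Lyapunov equation for $P$ gives

$$|Gx|^2=2\operatorname{Re}(\bar zx^*Pw)-w^*Pw\le2|x||Pw|\le2|Gx||Pw| .$$

Thus $|\Phi w|\le2|Pw|$.

2) The same argument with $(F^\top,I,\Sigma)$ in place of $(F,G,P)$ gives $|H^*v|\le2|\Sigma v|$.

3) Split $H=\sum_{t\ge0}F^tz^{-t-1}$ into even and odd $t$. By the Cauchy–Schwarz inequality,

$$|v^*Hw|\le\sum_{k\ge0}|(F^\top)^kv|\big(|F^kw|+|F^{k+1}w|\big)\le2|\Sigma^{1/2}v|\,|O^{1/2}w| .$$

4) The upper block of $N$ is $Q^{1/2}HB$, so $\|HBR^{-1/2}\|_\infty\le\nu$. The claim follows from the second identity in (16). ∎

### B. Proof of Lemma 3

By (3), $\|\delta\|_2\le\nu\|R^{1/2}D\tilde H\|_2=\nu d$. Let $Z=\tilde H-H$. The upper block of $\delta$ is $Q^{1/2}Z$, so $\|Z\|_2\le\nu d$.

Define

$$\Gamma=\int\tilde HH^*,\qquad \Omega=\Gamma\Sigma^{-1},\qquad U=\tilde H-\Omega H .$$

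Since $\tilde\Sigma=\Gamma+\int\tilde HZ^*$, we have

$$\delta+NXH=-ND\Big[U-\Big(\int\tilde HZ^*\Big)\Sigma^{-1}H\Big].\tag{17}$$

For the second term in the bracket, Lemma 1(2) and the Cauchy–Schwarz inequality give

$$\Big\|R^{1/2}D\Big(\int\tilde HZ^*\Big)\Sigma^{-1}H(z)\Big\|_*\le2\|R^{1/2}D\tilde H\|_2\|Z\|_2\le2\nu d^2 .\tag{18}$$

For the first term, note that $\int UH^*=0$. Thus $\Omega H$ is the orthogonal projection of $\tilde H$ onto the constant left multiples of $H$, and

$$\|U\|_2\le\|Z\|_2\le\nu d .$$

We now turn this integral bound into a pointwise one. Let $Y=\tilde F\Omega-\Omega F$. Since $\Gamma=I+\tilde F\Gamma F^\top$,

$$Y\Sigma F^\top=(\Gamma-I)-\Omega(\Sigma-I)=\Omega-I .$$

It follows that

$$V:=(zI-\tilde F)U=I-\Omega+YH=Y(H-\Sigma F^\top).$$

By (15), $VV^*=Y(\Sigma+\Sigma F^\top F\Sigma)Y^\top$, which does not depend on $z$. Because $U=\tilde HV$, we obtain

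$$\|U\|_2^2=\operatorname{tr}(\tilde O\,VV^*)=\|\tilde O^{1/2}V(z)\|_F^2\qquad\text{for every }|z|=1.$$

Lemma 1(3), applied to $\tilde K$, now gives $\|\tilde\Sigma^{-1/2}U(z)\|_F\le2\nu d$. Hence

$$\|R^{1/2}DU(z)\|_*\le\|R^{1/2}D\tilde\Sigma^{1/2}\|_F\,\|\tilde\Sigma^{-1/2}U(z)\|_F\le2\nu d^2 .\tag{19}$$

Inserting (18) and (19) into (17) and using $\|NR^{-1/2}\|_\infty=\nu$ proves the lemma. ∎

## Appendix B: Proofs of Theorem 2 and Corollary 2

### A. Proof of Theorem 2

Let $\varepsilon\alpha\le1/60$ and $K\in\mathcal S_\alpha$. Some plant has cost at most $\alpha$ under $K$. By Lemma 2(2), $K\in\mathcal K$ and

$$\eta(K)\le\tfrac1{60}\big(\tfrac{30}{29}\big)^2<\tfrac1{50}.$$

From here on, we use only $\emptyset\ne\mathcal S_\alpha\subseteq\mathcal K_0$. The set $\mathcal S_\alpha$ is then compact, so it contains a global minimizer, which is stationary. By (10), there is no other stationary point in $\mathcal S_\alpha$ and no other global minimizer.

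*Smoothness.* For one plant and any direction $X$, equation (3) gives

$$\Phi(K+tX)=\Phi-tNXH+t^2NXHBXH+\mathcal O(t^3).$$

Therefore

$$\nabla^2J[X,X]=2\|NXH\|_2^2+4\langle\Phi,NXHBXH\rangle .$$

On $\mathcal S_\alpha$, Lemma 2(3) bounds every $J_\theta$ by $\bar\alpha=1.1\alpha$. Consequently,

$$\|\Phi\|_\infty\le2\bar\alpha,\qquad \|N\|_\infty\le2\bar\alpha(1+b),\qquad \|XH\|_2^2\le\bar\alpha\|X\|_F^2 .$$

These bounds give

$$\|\nabla^2J_\theta\|\le24(1+b)^2\bar\alpha^3\le L,\qquad \|\nabla J_\theta\|_F^2\le16(1+b)^2\bar\alpha^4\le\alpha L .\tag{20}$$

*Descent.* Suppose that $g=\|\nabla J_\mu(K)\|_F>0$. Let $\bar t$ be the largest $t\in[0,s]$ for which the segment from $K$ to $K-t\nabla J_\mu(K)$ lies in $\mathcal S_\alpha$. By (20), the derivative of $J_\mu$ along this segment is at most $-(1-Lt)g^2$.

If $\bar t<s$, this derivative is negative at $\bar t$, and the segment can be extended. Hence $\bar t=s$ and $J_\mu(K')\le J_\mu(K)-sg^2/2$. The rate follows from (9). ∎

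### B. Proof of Corollary 2

Jensen's inequality gives $J_\mu\le\varrho_\tau$. So $\{\varrho_\tau\le\alpha\}$ is a compact subset of $\mathcal S_\alpha\subseteq\mathcal K_0$.

Let $\lambda$ be the probability measure with density proportional to $\exp(\tau J_\theta(K))$ with respect to $\mu$. Then $\nabla\varrho_\tau(K)=\nabla J_\lambda(K)$. For every $\tilde K$, Jensen's inequality gives

$$\varrho_\tau(\tilde K)-\varrho_\tau(K)=\tau^{-1}\ln\mathbb E_{\theta\sim\lambda}\exp\big(\tau J_\theta(\tilde K)-\tau J_\theta(K)\big)\ge J_\lambda(\tilde K)-J_\lambda(K).$$

By (9) and $J_\lambda(K)\le1.1\alpha$, it follows that

$$\varrho_\tau(K)-\inf\varrho_\tau\le110\,\alpha\,\|\nabla\varrho_\tau(K)\|_F^2 .$$

The Hessian of $\varrho_\tau$ at $K$ is $\mathbb E_\lambda\nabla^2J_\theta+\tau\operatorname{Cov}_\lambda(\nabla J_\theta)$. By (20), its norm is at most $L(1+\tau\alpha)$. The descent argument above now applies to $\varrho_\tau$. ∎

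## Appendix C: Proof of Theorem 3

Let $\ell=5+2\ln\kappa^\circ$. Condition (13) gives $\varepsilon\kappa^\circ\le1/300$. By Lemma 2(2), every $K$ that stabilizes $\sigma$ with $\kappa_\sigma(K)\le2\kappa^\circ$ satisfies

$$\max_\theta\kappa_\theta\le2.06\kappa^\circ,\qquad \eta\le0.007,\qquad \ell\eta\le0.035 .\tag{21}$$

In particular, $K\in\mathcal K_0$. We first show that the bound on $\kappa_\sigma$ improves at stationary points.

**Lemma 6.** Assume (13). If $\kappa_\sigma(K)\le2\kappa^\circ$ and $\nabla J_\lambda(K)=0$ for some probability measure $\lambda$ on $\Theta$, then $\kappa_\sigma(K)\le1.3\kappa^\circ$.

*Proof.* All quantities refer to the plant $\sigma$, and we take $\tilde K=K^\circ$. Lemma 4 with $g=0$ gives $e\nu\le3\beta\le10\eta$.

*An equation for the deviation.* Let $\Pi$ retain the strictly negative powers of $z$ in a Fourier series. By (16), $\Pi(N^*\Phi)=-EH$.

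Optimality of $K^\circ$ means $\tilde E=0$, so $\tilde N^*\tilde\Phi$ contains only nonnegative powers of $z$. Equation (3) with the two gains exchanged gives $N=\tilde N(I+DHB)$. Hence $\Pi(N^*\tilde\Phi)=0$.

Define

$$f=R^{1/2}D\tilde H,\qquad q=R^{-1/2}EHBR^{-1/2}.$$

Then $\|q\|_\infty\le e\nu$ and $\Phi-\tilde\Phi=NR^{-1/2}f$. Multiplying the last identity by $R^{-1/2}N^*$, applying $\Pi$, and using (16), we obtain

$$f=-R^{-1/2}EH+qf+\Pi(q^*f).\tag{22}$$

*A bound for the projection.* Put $p=\kappa^\circ\ge\|\tilde P\|$ and $\rho=(1-1/p)^{1/2}$, so that $1-\rho\ge1/(2p)$. The Lyapunov equation gives $\tilde F^\top\tilde P\tilde F\preceq\rho^2\tilde P$, and hence $\|\tilde F^t\|\le\sqrt p\,\rho^t$. Write $f=\sum_{t\ge0}f_0\tilde F^tz^{-t-1}$, where $\|f_0\|\le\|f\|_\diamond$.

The function $q^*$ contains only positive powers of $z$. So the coefficient of $z^{-k}$ in $q^*f$ involves only the terms of $f$ with $t\ge k$, and its norm is at most

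$$2p^{3/2}\rho^k\,\|q\|_\infty\|f\|_\diamond .$$

Let $k_0=\lfloor5p^2\rfloor$. The sum of these bounds over $k>k_0$ is at most

$$4p^{5/2}\exp(-5p/2)\,\|q\|_\infty\|f\|_\diamond\le\|q\|_\infty\|f\|_\diamond .$$

The terms with $1\le k\le k_0$ form the convolution of $q^*f$ with $\sum_{k=1}^{k_0}z^{-k}$. At $z=\exp(i\omega)$ with $|\omega|\le\pi$, this kernel has modulus at most $\min\{k_0,\pi/|\omega|\}$. Its mean modulus is thus at most $1+\ln k_0$. Minkowski's inequality now gives

$$\|\Pi(q^*f)\|_\diamond\le(2+\ln k_0)\|q\|_\infty\|f\|_\diamond\le(\ell-1)\,e\nu\,\|f\|_\diamond .$$

*Conclusion.* By (22), $\|f\|_\diamond\le e\|\Phi\|_\diamond+\ell e\nu\|f\|_\diamond$. Using (21), we obtain

$$\|\Phi-\tilde\Phi\|_\diamond\le\nu\|f\|_\diamond\le\frac{10\eta}{1-10\ell\eta}\|\Phi\|_\diamond\le0.11\,\|\Phi\|_\diamond .$$

Therefore $\kappa_\sigma(K)\le\kappa^\circ/0.89^2\le1.3\kappa^\circ$. ∎

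We now prove Theorem 3. Write $J_j=J_{\mu_j}$.

*Existence.* We show by induction that each $J_j$ has a stationary point $K_j$ with $\kappa_\sigma(K_j)\le1.3\kappa^\circ$. By (21) and (10), such a point is the unique global minimizer of $J_j$. For $j=0$, take $K_0=K^\circ$.

Given $K_j$, let $\mathcal B_j$ be the closed Frobenius ball of radius $r$ around it. At $K_j$, Lemma 1 gives $\|N_\sigma\|_\infty\le2.6\kappa^\circ(1+b)$, so $r\|N_\sigma\|_\infty\le0.174$.

For $\|D\|_F\le r$ and $t\in[0,1]$, the matrix $I+tDH_\sigma B_\sigma$ is therefore invertible on the circle. As in Lemma 2, $K_j+D$ stabilizes $\sigma$. By (3), $\|\tilde\Phi_\sigma(z)\|\le\|\Phi_\sigma(z)\|/0.826$. Thus $\kappa_\sigma\le2\kappa^\circ$ on $\mathcal B_j$.

By (21), $\mathcal B_j\subseteq\mathcal K_0$, and every $J_\theta$ is at most $2.06n\kappa^\circ\le a$ on $\mathcal B_j$. For $j<M$, it follows that

$$|J_{j+1}-J_j|\le a/M\le r^2/28\qquad\text{on }\mathcal B_j .\tag{23}$$

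On the boundary of $\mathcal B_j$, inequalities (10) and (23) give

$$J_{j+1}\ge J_j^*+\frac{r^2}7-\frac{r^2}{28}>J_j^*+\frac{r^2}{28}\ge J_{j+1}(K_j).$$

So $J_{j+1}$ has a stationary point $K_{j+1}$ in the interior of $\mathcal B_j$. Lemma 6 gives $\kappa_\sigma(K_{j+1})\le1.3\kappa^\circ$, which completes the induction. We take $K_\mu=K_M$.

*Convergence.* Let $\alpha_j=J_j^*+r^2/7\le a$. By (10), the $\alpha_j$-sublevel set of $J_j$ lies in $\mathcal B_j\subseteq\mathcal K_0$. Theorem 2 therefore applies at this level with the stepsize $s$ of Algorithm 1.

Suppose that $J_j(K)\le J_j^*+r^2/14$, which holds initially for $j=0$. Applying (23) at $K$ and at $K_{j+1}$ gives

$$J_{j+1}(K)\le J_j^*+\frac{r^2}{14}+\frac{r^2}{28}\le J_{j+1}^*+\frac{r^2}{7}.$$

The next $\lceil200a/s\rceil$ steps reduce this gap by at least a half, which restores the hypothesis for $j+1$. After stage $M$, the gap is below $1$, and Theorem 2 gives the stated rate. All iterates lie in $\mathcal K_0\subseteq\mathcal K$. ∎
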